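\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf The inverse spectral problem\\[0.2cm] for the Orr--Sommerfeld equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We study the recovery of the velocity profile of a viscous channel flow from the eigenvalues of its linear stability problem. We prove that a single eigenvalue, known on any set of wavenumbers and Reynolds numbers of positive measure, determines the profile up to reflection. No norming constants are used, and the profile is an arbitrary function of $W_1^2$. We also show that the spectra of three-dimensional disturbances in a doubly periodic channel, at one Reynolds number, determine the profile up to reflection. Under a generic condition at the walls, two-dimensional disturbances suffice.

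\section{Introduction}

We consider the Orr--Sommerfeld boundary value problem $\mathcal L(U,\al,R)$:
\begin{gather}\label{OS}
(D^2-\al^2)^2\vp=i\al R\bigl((U-c)(D^2-\al^2)\vp-U''\vp\bigr),\quad y\in(0,\pi),\\
\label{bc}
\vp(0)=\vp'(0)=\vp(\pi)=\vp'(\pi)=0.
\end{gather}
Here $D=d/dy$, $\al>0$ is the wavenumber, $R>0$ is the Reynolds number, and $c$ is the spectral parameter. The velocity profile $U$ belongs to $W_1^2[0,\pi]$ and may be complex-valued unless stated otherwise. The problem describes small disturbances of a parallel flow between two rigid walls (see \cite{DR}). Denote its spectrum by $\mathfrak S(\al,R)$.

\begin{ip}\label{ip}
Given eigenvalues of $\mathcal L(U,\al,R)$ for some family of pairs $(\al,R)$, find $U$.
\end{ip}

The reflected profile $U^\flat(y):=U(\pi-y)$ has the same spectra as $U$. Thus, the best possible result is uniqueness up to reflection.

The direct problem has been studied for more than a century. We mention the completeness theorem of DiPrima and Habetler \cite{DH}, the stability theorem of Romanov \cite{Rom} for the Couette flow, and the results for large $R$ in \cite{Shk,GGN,AH,JW}. The first variation of an eigenvalue with respect to $U$ was investigated by Bottaro, Corbett and Luchini \cite{BCL}. For inviscid surface waves, a current is inferred in practice from a measured dispersion relation by approximate methods going back to Stewart and Joy \cite{SJ}; see \cite{ME} for the formulation of that inverse problem. However, we know of no uniqueness theorem for Inverse Problem~\ref{ip}, even when all the eigenvalues are given for all $\al$ and $R$.

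The classical inverse spectral theory does not answer this question. The theorems of Borg \cite{Borg} for order two, and the works of Barcilon \cite{Bar}, McLaughlin \cite{McL} and Yurko \cite{Yur} for higher orders, use spectra for several boundary conditions, norming constants, or a Weyl matrix. In Inverse Problem~\ref{ip}, there is one set of boundary conditions and there are no norming constants. Moreover, the spectral parameter in \eqref{OS} multiplies a second-order operator, so two of the four characteristic roots stay bounded as $c\to\infty$.

In this paper, we prove uniqueness up to reflection for every profile, using only an arbitrarily small piece of one dispersion surface $c=c(\al,R)$. We also obtain two results in which $R$ is fixed and the wavenumbers are discrete.

Several ingredients have predecessors. We work with minors of solutions, as in the compound matrix method of Ng and Reid \cite{NR}. Analytic continuation between eigenvalue branches goes back to Bender and Wu \cite{BW}; see \cite{EG} for irreducibility theorems and \cite{Sko} for branch points in the Orr--Sommerfeld problem. The relation between double transitivity of monodromy and irreducibility of a curve $h(s)=h(t)$ is classical for polynomials \cite{Fri}. The lattice of crossings used in Section~\ref{sec:germ} is analogous to Mindlin's lattice for elastic plates \cite{Min}. Section~\ref{sec:2D} uses the description of phase retrieval ambiguities by conjugation of zeros \cite{Wal} and Klibanov's reduction to finitely many zeros and a Volterra relation \cite{KST,Kli}.

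Section~\ref{sec:main} states the results. In Section~\ref{sec:prelim}, we study the characteristic function. Section~\ref{sec:germ} contains the central argument, and the remaining theorems are proved in Sections~\ref{sec:glob} and~\ref{sec:2D}.

We use the following conventions.
\begin{enumerate}
\item Along with $U$, we consider a second profile $\tilde U$, and we mark the objects related to it by a tilde. We write $\tilde U\sim U$ if $\tilde U=U$ or $\tilde U=U^\flat$.
\item Spectra are counted with multiplicities, that is, with the orders of the zeros of the characteristic functions.
\item The subscripts $t,z,y$ denote partial derivatives, and $C$ denotes various positive constants.
\end{enumerate}

\section{Main results and proof strategy}\label{sec:main}

Our main result is the following theorem.

\begin{thm}\label{thm:one}
Let $U,\tilde U\in W_1^2[0,\pi]$. Suppose that $\mathfrak S(\al,R)$ and $\tilde{\mathfrak S}(\al,R)$ have at least one common point for each $(\al,R)$ in a set of positive planar Lebesgue measure. Then $\tilde U\sim U$.
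\end{thm}

For example, the complex phase speed of the Tollmien--Schlichting mode on a small open set of the $(\al,R)$-plane determines the flow up to reflection. One need not know to which branch the given eigenvalue belongs. We deduce Theorem~\ref{thm:one} from a statement about small Reynolds numbers.

\begin{thm}\label{thm:germ}
Let $U,\tilde U\in W_1^2[0,\pi]$ and $\al_0>0$. Let $c(\al,R)$ and $\tilde c(\al,R)$ be eigenvalues for $U$ and $\tilde U$ such that $Rc$ and $R\tilde c$ are holomorphic near $(\al_0,0)$. If $c-\tilde c=O(R^2)$ as $R\to0$ for all $\al$ near $\al_0$, then $\tilde U\sim U$.
\end{thm}

Next, we fix $R$ and consider three-dimensional disturbances with wave vector $(\al,\beta)$, $\al>0$. Put $k^2=\al^2+\beta^2$. The spectrum $\Sigma(\al,\beta,R)$ of the linearized Navier--Stokes system is the union of the spectra of two problems (see \cite{Sq,DR}):
\begin{gather}\label{OS3}
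(D^2-k^2)^2\vp=i\al R\bigl((U-c)(D^2-k^2)\vp-U''\vp\bigr)\quad\text{with \eqref{bc}},\\
\label{Sq}
(D^2-k^2)\eta=i\al R(U-c)\eta,\qquad\eta(0)=\eta(\pi)=0.
\end{gather}
Problem \eqref{OS3} is $\mathcal L(U,k,\al R/k)$, and the map $(\al,\beta)\mapsto(k,\al R/k)$ is a local diffeomorphism for $\beta\ne0$. Therefore, Theorem~\ref{thm:one} has the following consequence.

\begin{cor}
Fix $R>0$. If the problems \eqref{OS3} for $U$ and $\tilde U$ have a common eigenvalue for each $(\al,\beta)$ in a set of positive measure, then $\tilde U\sim U$.
\end{cor}

In a doubly periodic channel, the wave vectors form a lattice. In the next theorem, the eigenvalues of \eqref{OS3} and \eqref{Sq} are given together, without being told apart.

\begin{thm}\label{thm:box}
Let $U,\tilde U\in W_1^2[0,\pi]$, and fix $R,\al_0,\beta_0>0$. If $\Sigma(j\al_0,l\beta_0,R)=\tilde\Sigma(j\al_0,l\beta_0,R)$ for all integers $j,l\ge1$, then $\tilde U\sim U$.
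\end{thm}

For two-dimensional disturbances at one Reynolds number, we need a condition at the walls:

\smallskip
$(\mathcal W)$: $U'(0)$ and $U'(\pi)$ are not both zero, and at least one of the relations
$$U(0)\ne U(\pi),\qquad |U'(0)|\ne|U'(\pi)|,\qquad U=U^\flat$$
holds.
\smallskip

This condition holds on an open dense set of profiles, also when $U(0)=U(\pi)=0$ is prescribed. It is satisfied by all non-constant Couette--Poiseuille flows.

\begin{thm}\label{thm:2D}
Let $U,\tilde U\in C^5[0,\pi]$ be real-valued, and let $U$ satisfy $(\mathcal W)$. Fix $R,\al_0>0$. If $\mathfrak S(j\al_0,R)=\tilde{\mathfrak S}(j\al_0,R)$ for all integers $j\ge1$, then $\tilde U\sim U$.
\end{thm}

Let us outline the proofs. At $R=0$, the dispersion relation does not depend on $U$ and splits into two curves, one for even and one for odd modes. We show that each curve is connected, so the Taylor coefficients of one eigenvalue in $R$ continue along a whole curve. At a lattice of points with imaginary wavenumbers, the two curves cross. There, the first-order coefficient gives the even part of $U$, and the pole of the second-order coefficient gives a quadratic form in four Fourier coefficients of the odd part. These quadratic forms determine the odd part up to a single sign, which proves Theorem~\ref{thm:germ}. Theorems~\ref{thm:one} and~\ref{thm:box} are reduced to it by analytic continuation and by interpolation of entire functions. For Theorem~\ref{thm:2D}, we interpolate in $\al$ and let $\al\to-i\infty$, which leads to a phase retrieval problem.

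\section{Preliminaries}\label{sec:prelim}

Put
\begin{equation}\label{stz}
s=-\al^2,\qquad z=i\al R,\qquad t=s+zc.
\end{equation}
For \eqref{OS3} and \eqref{Sq}, take $s=-k^2$ instead. Then \eqref{OS} and \eqref{OS3} become
\begin{equation}\label{eq}
(D^2+s)(D^2+t)\vp=z\bigl(U(D^2+s)\vp-U''\vp\bigr).
\end{equation}
We regard $s=p^2$, $t=q^2$ and $z$ as independent complex variables. Let $\vp_1,\vp_2$ be the solutions of \eqref{eq} with $\vp_j(0)=\vp_j'(0)=0$ and with $(\vp_j''(0),\vp_j'''(0))$ equal to $(1,0)$ and $(0,1)$, respectively. The eigenvalues correspond to the zeros of the entire function
$$F(s,t,z):=\vp_1(\pi)\vp_2'(\pi)-\vp_1'(\pi)\vp_2(\pi).$$
Let $S(y,\xi)$ be the solution of
$$S_{yy}+(t-zU(y))S=0,\qquad S(\xi,\xi)=0,\quad S_y(\xi,\xi)=1.$$
Then $S(\pi,0)$ is the characteristic function of \eqref{Sq}. Put
$$K(y,\xi):=\frac{\sin p(y-\xi)}{p}\,S(y,\xi).$$

\begin{lem}\label{lem:volt}
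We have $F=\int_0^\pi w(y)\,dy$, where
\begin{equation}\label{volt}
w(y)=\int_0^yK(y,\xi)g(\xi)\,d\xi,\qquad g(\xi)=1+z\int_0^\xi\bigl(U''(\xi)+U''(\eta)\bigr)w(\eta)\,d\eta.
\end{equation}
\end{lem}

\begin{proof}
Put $\omega_j=\vp_j''+s\vp_j$, so that $\omega_j''=(zU-t)\omega_j-zU''\vp_j$. Write $[f,h]=f_1h_2-f_2h_1$ and $w=[\vp,\omega]$. Then
$$[\vp,\vp']'=w,\quad[\omega,\omega']'=zU''w,\quad[\vp,\vp'](0)=0,\quad[\omega,\omega'](0)=1.$$
This gives the formula for $F$ and shows that $g=[\omega,\omega']+zU''[\vp,\vp']$. The matrix
$W=\begin{pmatrix}[\vp,\omega]&[\vp,\omega']\\ [\vp',\omega]&[\vp',\omega']\end{pmatrix}$
vanishes at $y=0$ and satisfies
$$W'=\begin{pmatrix}0&1\\-s&0\end{pmatrix}W+W\begin{pmatrix}0&zU-t\\1&0\end{pmatrix}+\begin{pmatrix}0&0\\0&g\end{pmatrix}.$$
Variation of constants yields \eqref{volt} for its upper left entry.
\end{proof}

\begin{lem}\label{lem:est}
{\rm(i)} For all $s,t,z$,
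$$|F|+|F\,S(\pi,0)|\le C\exp\bigl(\pi|\Im p|+C\sqrt{1+|t|+|z|}\bigr).$$

{\rm(ii)} As $t\to\infty$, uniformly for bounded $s$ and $z$,
$$F=-\frac{\sin p\pi}{p}\,\frac{\sin q\pi}{q^3}+O\bigl(q^{-4}e^{\pi|\Im q|}\bigr).$$

{\rm(iii)} If $U$ and $c$ are real and $R>0$, then
$$\lim_{p\to+\infty}p^2F(p^2,\,p^2+pRc,\,pR)=\frac14\left|\int_0^\pi\exp\Bigl(\frac{iR}2\int_0^y(U(\xi)-c)\,d\xi\Bigr)dy\right|^2.$$
\end{lem}

\begin{proof}
Suppose that $|K(y,\xi)|\le\kappa e^{a(y-\xi)}$ for $\xi\le y$, where $a\ge0$. Gronwall's inequality for the function $\max_{\eta\le y}e^{-a\eta}|w(\eta)|$ gives
\begin{equation}\label{gron}
|w(y)|\le\pi\kappa\exp\bigl(ay+2\pi\kappa|z|\,\|U''\|_{L_1}\bigr).
\end{equation}

(i) Put $\mu=(1+|t|+|z|+|z|\max|U|)^{1/2}$. Then $|S(y,\xi)|\le\mu^{-1}e^{\mu(y-\xi)}$. Apply \eqref{gron} with $\kappa=\pi/\mu$ and $a=|\Im p|+\mu$, and note that $\kappa|z|\le\pi\mu$.

(ii) Put $e(y)=\exp(|\Im q|y)$. We use the standard asymptotics
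$$S(y,\xi)=q^{-1}\sin q(y-\xi)+O\bigl(q^{-2}e(y-\xi)\bigr).$$
Integrating its main term by parts, we see that the integral of $S$ against a $C^1$ function is $O(q^{-2}e(y))$ over $\xi\in(0,y)$ and $O(q^{-2}e(\pi-\xi))$ over $y\in(\xi,\pi)$. By \eqref{gron}, $w=O(q^{-1}e(y))$. One substitution into \eqref{volt} improves this to $w=O(q^{-2}e(y))$. Hence $g(\xi)-1=O((1+|U''(\xi)|)q^{-2}e(\xi))$, and
$$F=\int_0^\pi I(\xi)\,d\xi+O(q^{-4}e(\pi)),\qquad I(\xi):=\int_\xi^\pi K(y,\xi)\,dy=O(q^{-2}e(\pi-\xi)).$$
Put $r(\xi)=p^{-1}\sin p(\pi-\xi)$ and $\chi(\xi)=S_y(\pi,\xi)$. The equation for $S$ and two integrations by parts give
$$tI(\xi)=-r(\xi)\chi(\xi)+S(\pi,\xi)\cos p(\pi-\xi)+\int_\xi^\pi(s+zU(y))K(y,\xi)\,dy.$$
The last two terms contribute $O(q^{-2}e(\pi))$ after integration in $\xi$. Furthermore, $\chi''+(t-zU)\chi=0$, $\chi(\pi)=1$ and $\chi'(\pi)=0$. Therefore
$$t\int_0^\pi r\chi\,d\xi=r(0)\chi'(0)+O(e(\pi))=r(0)\,q\sin q\pi+O(e(\pi)),$$
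which proves (ii).

(iii) Put $\Theta(y)=\frac R2\int_0^y(c-U)$. Now $S_{yy}+(p^2+2p\Theta')S=0$, so $S=O(p^{-1})$ by Gronwall's inequality. The function
$$\frac{\sin(p(y-\xi)+\Theta(y)-\Theta(\xi))}{p+\Theta'(\xi)}$$
has the same initial data and satisfies this equation with an error $O(p^{-1})$. Thus, it differs from $S$ by $O(p^{-2})$, and
$$2p^2K=\cos(\Theta(y)-\Theta(\xi))-\cos\bigl(2p(y-\xi)+\Theta(y)-\Theta(\xi)\bigr)+O(p^{-1}).$$
By \eqref{gron}, $w=O(p^{-2})$, so $\|g-1\|_{L_1}=O(p^{-1})$. It remains to integrate over $0<\xi<y<\pi$ and to apply the Riemann--Lebesgue lemma.
\end{proof}

We turn to the case $z=0$. Put $P=\pi p/2$, $Q=\pi q/2$, and
$$h_+(s)=p\tan P,\qquad h_-(s)=p\cot P.$$
Lemma~\ref{lem:volt} gives $F(s,t,0)=(pq)^{-1}\int_0^\pi(\pi-y)\sin py\sin qy\,dy$. Evaluating the integral, we get $F(s,t,0)=F_+F_-$, with the entire factors
\begin{equation}\label{fact}
F_+=2\cos P\cos Q\,\frac{h_+(s)-h_+(t)}{s-t},\qquad
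F_-=-2\,\frac{\sin P}{p}\,\frac{\sin Q}{q}\,\frac{h_-(s)-h_-(t)}{s-t}.
\end{equation}
Let $Z_\pm$ be the set of critical values of $h_\pm$, and define
$$\Gamma_\pm:=\{(s,t)\colon s\ne t,\ h_\pm(s)=h_\pm(t)\in\mathbb C\setminus Z_\pm\}.$$

\begin{lem}\label{lem:conn}
The sets $Z_\pm$ are closed, discrete and contain no real points. Each of $\Gamma_+$ and $\Gamma_-$ is a connected Riemann surface with local coordinate $s$.
\end{lem}

\begin{proof}
We have
$$h_+(s)=\frac4\pi\sum_{k=1,3,\dots}\frac{s}{k^2-s},\qquad h_-(s)=\frac2\pi-\frac4\pi\sum_{k=2,4,\dots}\frac{s}{k^2-s}.$$
So $h_\pm$ has only simple poles, takes real values only on the real line, and has a non-zero derivative there. Hence $Z_\pm\cap\mathbb R=\varnothing$.

Fix a sign and omit it in $h$, $Z$ and $\Gamma$. Direct differentiation gives
$$2sh'=h\pm\tfrac\pi2(s+h^2).$$
At a critical point, this implies $s=-h^2\mp2h/\pi$ and $2sh''=\pm\pi/2$. Consequently, each critical value is attained at exactly one critical point, this point is simple, and every bounded set contains only finitely many critical values.

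On the circles $|p|=N+\frac12$, $N\in\mathbb N$, we have $|h|\ge|p|/C$. Therefore, each component of the preimage of a disc is bounded, and $h$ maps it properly onto that disc. It follows that $h$ is a covering over $\mathbb C\setminus Z$, and that a simple loop around one point of $Z$ acts on the fibre as a transposition. Such loops generate the fundamental group. The covering space is the complement of a closed countable subset of $\mathbb C$, so it is connected and the monodromy group is transitive.

A transitive group generated by transpositions contains all transpositions. Hence it is transitive on ordered pairs of distinct points. These pairs form the fibre of the covering $\Gamma\to\mathbb C\setminus Z$, $(s,t)\mapsto h(s)$. Thus $\Gamma$ is connected.
\end{proof}

\begin{lem}\label{lem:simple}
Let $s_0<0$. Then $F(s_0,\cdot,0)$ has infinitely many zeros $t_0=q_0^2$. Each of them is simple and satisfies $(s_0,t_0)\in\Gamma_+\cup\Gamma_-$ and $q_0^{-1}\sin q_0\pi\ne0$.
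\end{lem}

\begin{proof}
The existence of the zeros follows from Lemma~\ref{lem:est}(ii) and Rouch\'e's theorem. The numbers $h_\pm(s_0)$ are real, finite and non-zero. By \eqref{fact} and Lemma~\ref{lem:conn}, the zeros of $F_\pm(s_0,\cdot)$ are exactly the points $t_0\ne s_0$ with $h_\pm(t_0)=h_\pm(s_0)$, and they are simple. The factors have no common zero, since $h_+(t)h_-(t)=t$. Finally, $t_0$ is not the square of a positive integer, because at such points each of $h_\pm$ equals $0$ or $\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:germ}}\label{sec:germ}

We call $(s,t)=(m^2,n^2)$ a \emph{node} if $m$ and $n$ are distinct positive integers of the same parity. At a node, equation \eqref{eq} with $z=0$ has two solutions satisfying \eqref{bc}:
$$\psi_1=\cos my-\cos ny,\qquad\psi_2=\frac{\sin my}{m}-\frac{\sin ny}{n}.$$
Put $d=n^2-m^2$ and
\begin{equation}\label{V}
V_{ik}:=\int_0^\pi\bigl(U(\psi_i''+m^2\psi_i)-U''\psi_i\bigr)\psi_k\,dy=\int_0^\pi U\bigl((\psi_i''+m^2\psi_i)\psi_k-(\psi_i\psi_k)''\bigr)dy.
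\end{equation}

\begin{lem}\label{lem:node}
Let $\sigma=s-m^2$, $\tau=t-n^2$ and $\zeta=(\sigma,\tau,z)$. Then
$$F=d^{-4}\bigl(\ell_1(\zeta)\ell_2(\zeta)-z^2V_{12}V_{21}\bigr)+O(|\zeta|^3),$$
where
$$\ell_1=\frac{\pi d}{2}(\sigma-\tau)-zV_{11},\qquad\ell_2=\frac{\pi d}{2}\Bigl(\frac{\sigma}{m^2}-\frac{\tau}{n^2}\Bigr)-zV_{22}.$$
\end{lem}

\begin{proof}
Put $L_0=(D^2+m^2)(D^2+n^2)$ and $\varepsilon=(-1)^m$. Green's formula gives
$$\int_0^\pi(L_0\vp_i)\psi_1\,dy=\varepsilon d\,\vp_i'(\pi),\qquad\int_0^\pi(L_0\vp_i)\psi_2\,dy=-\varepsilon d\,\vp_i(\pi).$$
At $\zeta=0$, we have $\vp_i=\psi_i/d$. Hence, by \eqref{eq}, the integral of $(L_0\vp_i)\psi_k$ equals $-G_{ik}/d+O(|\zeta|^2)$, where
$$G_{ik}=\int_0^\pi\bigl(\sigma(\psi_i''+n^2\psi_i)+\tau(\psi_i''+m^2\psi_i)\bigr)\psi_k\,dy-zV_{ik}.$$
Thus $F=d^{-4}(G_{11}G_{22}-G_{12}G_{21})+O(|\zeta|^3)$. Next,
\begin{equation}\label{psi}
\begin{aligned}
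\psi_1''+n^2\psi_1&=d\cos my,&\psi_2''+n^2\psi_2&=dm^{-1}\sin my,\\
\psi_1''+m^2\psi_1&=d\cos ny,&\psi_2''+m^2\psi_2&=dn^{-1}\sin ny.
\end{aligned}
\end{equation}
Sines and cosines with integer frequencies of the same parity are orthogonal on $(0,\pi)$. Therefore $G_{ii}=\ell_i$, and $G_{ik}=-zV_{ik}$ for $i\ne k$.
\end{proof}

\begin{lem}\label{lem:data}
Under the hypothesis of Theorem~\ref{thm:germ}, $V_{12}V_{21}=\tilde V_{12}\tilde V_{21}$ at all nodes. Moreover, $V_{11}=\tilde V_{11}$ either at all nodes with even $m,n$ or at all nodes with odd $m,n$.
\end{lem}

\begin{proof}
In the variables \eqref{stz}, the two eigenvalues become holomorphic functions $t(s,z)$ and $\tilde t(s,z)$ near $(s_0,0)$, $s_0=-\al_0^2$, with $t-\tilde t=O(z^3)$. By Lemma~\ref{lem:simple}, the points $(s,t(s,0))$ fill an open subset of one of the surfaces $\Gamma_\pm$, and $F_t\ne0$ there. Denote this surface by $\Gamma$ and the corresponding function $h_\pm$ by $h$. Define two meromorphic functions on $\Gamma$ by
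$$A:=-F_z/F_t,\qquad H:=F_{zz}+2F_{tz}A+F_{tt}A^2,$$
where the derivatives are taken at $z=0$. Differentiating the identity $F(s,t(s,z),z)=0$, we find $A=t_z$ and $H=-F_t\,t_{zz}$ on the open subset above. Since $F_t|_{z=0}$ does not depend on $U$, we have $A=\tilde A$ and $H=\tilde H$ there. By Lemma~\ref{lem:conn}, these equalities hold on all of $\Gamma$.

Fix a node. There are two possibilities.
\begin{itemize}
\item The function $h$ has simple zeros at $m^2$ and $n^2$, with the same derivative $\pm\pi/4$. This happens for $h_+$ with even $m,n$ and for $h_-$ with odd $m,n$.
\item The function $1/h$ has simple zeros at $m^2$ and $n^2$, with derivatives in the ratio $m^{-2}:n^{-2}$.
\end{itemize}
Accordingly, the equation $h(s)=h(t)$ defines an arc $\tau=\varkappa\sigma+O(\sigma^2)$ with $\varkappa=1$ or $\varkappa=n^2/m^2$. For small real $\sigma\ne0$, the value of $h$ is real, so this arc lies in $\Gamma$.

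Exactly one of the forms $\ell_1,\ell_2$ vanishes on the vector $(1,\varkappa,0)$. Call it $\ell$, and denote by $\nu\ne0$ the value of the other form on this vector. By Lemma~\ref{lem:node}, $\nabla F=d^{-4}\nu\sigma\nabla\ell+O(\sigma^2)$ along the arc. Hence, as $\sigma\to0$, the function $A$ tends to the number $A_0$ determined by $\ell(0,A_0,1)=0$. If $\varkappa=1$, then $\ell=\ell_1$ and $A_0=-2V_{11}/(\pi d)$. This proves the second assertion.

Finally, $H$ is the value of the Hessian form of $F$ on the vector $(0,A,1)$. By Lemma~\ref{lem:node}, $H\to-2d^{-4}V_{12}V_{21}$ in both cases. This proves the first assertion.
\end{proof}

Introduce the Fourier coefficients of the even and odd parts of $U$ with respect to $y=\pi/2$:
$$a_k=\int_0^\pi U\cos2ky\,dy,\qquad b_k=\int_0^\pi U\sin2ky\,dy,\qquad k\in\mathbb Z.$$
Two integrations by parts show that
\begin{equation}\label{bk}
b_{-k}=-b_k,\qquad b_k=\gamma/k+o(k^{-2}),\quad k\to\infty,
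\end{equation}
with a constant $\gamma$. The nodes are parametrized by $m=l+j$, $n=l-j$, where $l,j$ are integers with $0<|j|<l$. Define the linear forms
\begin{align*}
T_{l,j}(b)&:=(l+j)^2(l-j)\,b_{l+j}+(l^3+j^3)\,b_{l-j}+j^2(l+2j)\,b_j-l^2(2l+j)\,b_l,\\
N_{l,j}(b)&:=lj\,(l\,b_j-j\,b_l).
\end{align*}

\begin{lem}\label{lem:TN}
We have $\frac{mn}{2}V_{12}=T_{l,j}(b)-N_{l,j}(b)$ and $\frac{mn}{2}V_{21}=T_{l,j}(b)+N_{l,j}(b)$.
\end{lem}

\begin{proof}
Write $\mathsf s_k=\sin2ky$. Using \eqref{psi} and $d=-4lj$, we obtain
\begin{align*}
-(\psi_1\psi_2)''&=2m\,\mathsf s_m+2n\,\mathsf s_n+\frac{4}{mn}\bigl(j^3\mathsf s_j-l^3\mathsf s_l\bigr),\\
(\psi_1''+m^2\psi_1)\psi_2&=-2lj\Bigl(\frac{\mathsf s_l+\mathsf s_j}{m}-\frac{\mathsf s_n}{n}\Bigr),\\
(\psi_2''+m^2\psi_2)\psi_1&=-2lj\,\frac{\mathsf s_l-\mathsf s_j-\mathsf s_n}{n}.
\end{align*}
Substitute these expressions into \eqref{V} and use $m(n^2+lj)=l^3+j^3$.
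\end{proof}

\begin{lem}\label{lem:seq}
Let $b$ and $\tilde b$ be sequences of the form \eqref{bk}. If
$$T_{l,j}(b)^2-N_{l,j}(b)^2=T_{l,j}(\tilde b)^2-N_{l,j}(\tilde b)^2\quad\text{for all }0<|j|<l,$$
then $\tilde b=b$ or $\tilde b=-b$.
\end{lem}

\begin{proof}
The sequences $X=b+\tilde b$ and $Y=b-\tilde b$ are also of the form \eqref{bk}, and
\begin{equation}\label{pol}
T_{l,j}(X)\,T_{l,j}(Y)=N_{l,j}(X)\,N_{l,j}(Y).
\end{equation}
For the sequence $1/k$, the three terms of $T_{l,j}$ with indices $l\pm j$ and $l$ add up to $2j^3/(l-j)$. Therefore, for fixed $j$ and $l\to\infty$,
\begin{equation}\label{TNas}
T_{l,j}(X)=lj^2X_j+o(l),\qquad N_{l,j}(X)=l^2jX_j+O(1),
\end{equation}
and the same holds for $Y$. Dividing \eqref{pol} by $l^4$, we get $X_jY_j=0$ for all $j$. Suppose that neither $X$ nor $Y$ is the zero sequence.

\smallskip
\textit{Step 1. Both sequences have finite support.} Fix $j\ge1$ with $X_j\ne0$. Then $Y_j=0$, so $N_{l,\pm j}(Y)=-lj^2Y_l$. By \eqref{pol} and \eqref{TNas},
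$$T_{l,\pm j}(Y)=\mp l^2j\,(1+o(1))\,Y_l,\qquad l\to\infty.$$
Dividing these two relations by $l\pm j$, we rewrite them as
\begin{align*}
(l^2-j^2)\,Y_{l+j}+(l^2-lj+j^2)\,Y_{l-j}&=(2l^2-2lj+o(l))\,Y_l,\\
(l^2+lj+j^2)\,Y_{l+j}+(l^2-j^2)\,Y_{l-j}&=(2l^2+2lj+o(l))\,Y_l.
\end{align*}
The determinant of this system is $-3l^2j^2$, and Cramer's rule gives
$$Y_{l+j}=\frac{2l}{3j}\,(1+o(1))\,Y_l.$$
Thus $|Y_{l+j}|\ge2|Y_l|$ for all large $l$. Since $Y$ is bounded, $Y_l=0$ for all large $l$. By symmetry, the same is true for $X$.

\smallskip
\textit{Step 2.} Let $L$ and $J$ be the largest indices with $X_L\ne0$ and $Y_J\ne0$. Then $X_J=Y_L=0$. Take $l=L+J$ and $j=J$. Both sequences vanish at the indices $l$ and $l+j$, so
$$T_{l,j}(X)=(l^3+j^3)X_L\ne0,\qquad T_{l,j}(Y)=j^2(l+2j)Y_J\ne0,\qquad N_{l,j}(X)=0.$$
This contradicts \eqref{pol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:germ}]
Fix $j\ge1$ and put $m=n+2j$. By \eqref{V} and \eqref{psi},
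$$\frac{V_{11}}{d}=\frac12(a_j+a_{n+j}-a_0-a_n)-\frac1d\int_0^\pi U''\psi_1^2\,dy\to\frac{a_j-a_0}{2},\qquad n\to\infty.$$
Letting $n$ run through the integers of the parity given by Lemma~\ref{lem:data}, we obtain $a_j-a_0=\tilde a_j-\tilde a_0$. As $j\to\infty$, this gives $a_0=\tilde a_0$, and hence $a_j=\tilde a_j$ for all $j$. By Lemmas~\ref{lem:data}--\ref{lem:seq}, $\tilde b=\pm b$. Since the Fourier coefficients determine a function, $\tilde U=U$ for the upper sign and $\tilde U=U^\flat$ for the lower sign.
\end{proof}

\section{Proofs of Theorems~\ref{thm:one} and~\ref{thm:box}}\label{sec:glob}

In both proofs, we construct a common eigenvalue branch near $R=0$ and apply Theorem~\ref{thm:germ}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that the given set $\mathcal E$ lies in a square $[M^{-1},M]^2$, $M>1$. Let $\mathcal A$ be a bounded convex complex neighbourhood of $[M^{-1},M]$ whose closure lies in the half-plane $\Re\al>0$. Put $\mathcal B=\mathcal A\times\{R\in\mathbb C\colon|R|<2M\}$, and define $s,z$ by \eqref{stz}.

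The function $p^{-1}\sin p\pi=\al^{-1}\sinh\pi\al$ is bounded away from zero on $\mathcal A$. By Lemma~\ref{lem:est}(ii), for all $N\ge N_0$ and $(\al,R)\in\mathcal B$, neither $F$ nor $\tilde F$ vanishes on the circle $|t|=(N+\frac12)^2$. Let $t_i$ and $\tilde t_k$ be their zeros inside this circle. The power sums of these zeros are given by contour integrals. Hence the resultant
$$\mathcal R_N(\al,R):=\prod_{i,k}(t_i-\tilde t_k)$$
is holomorphic in $\mathcal B$.

Every point of $\mathcal E$ is a zero of some $\mathcal R_N$. So one of the functions $\mathcal R_N$ vanishes on a subset of $\mathcal B\cap\mathbb R^2$ of positive measure. By analyticity, it vanishes identically in $\mathcal B$.

By Lemma~\ref{lem:simple}, the zeros $t_i$ and $\tilde t_k$ are holomorphic functions near $(\al,R)=(1,0)$. Therefore, one of the factors $t_i-\tilde t_k$ vanishes identically near this point, and Theorem~\ref{thm:germ} applies.
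\end{proof}

We use the following standard facts (see \cite{Lev}). An entire function of order less than one is determined by its zeros up to a constant factor. If it is not identically zero, then $\sum|z_j|^{-1}<\infty$ over its non-zero zeros $z_j$. A bounded holomorphic function in the right half-plane vanishes identically if it has distinct positive zeros $k_l\to\infty$ with $\sum k_l^{-1}=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Put $G(s,t,z)=F(s,t,z)\,S(\pi,0)$. By Lemma~\ref{lem:est}(i), $G$ has order at most $\frac12$ in $t$. For $s<0$, Lemma~\ref{lem:est}(ii) and the asymptotics of $S$ give $G/\tilde G\to1$ as $t\to-\infty$. Hence the equality of the spectra implies
$$(G-\tilde G)(-k_{jl}^2,\,t,\,ij\al_0R)=0,\qquad k_{jl}=(j^2\al_0^2+l^2\beta_0^2)^{1/2},\quad t\in\mathbb C.$$
For fixed $t$ and $j$, the function $e^{-\pi k}(G-\tilde G)(-k^2,t,ij\al_0R)$ is bounded for $\Re k>0$ by Lemma~\ref{lem:est}(i). It vanishes at the points $k_{jl}$, $l\ge1$, so it is identically zero. Thus, for any $s$ and $t$, the function $G-\tilde G$ vanishes at $z=ij\al_0R$, $j\ge1$. Its order in $z$ is at most $\frac12$, so $G\equiv\tilde G$.

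Take $s_0<0$ and a zero $t_0$ of $F(s_0,\cdot,0)$. By Lemma~\ref{lem:simple}, this zero is simple, and the factors $S(\pi,0)$ and $\tilde S(\pi,0)$ do not vanish near $(s_0,t_0,0)$. Consequently, the equations $F=0$ and $\tilde F=0$ define the same holomorphic function $t(s,z)$ there. It remains to apply Theorem~\ref{thm:germ}.
\end{proof}

\section{Proof of Theorem~\ref{thm:2D}}\label{sec:2D}

For a real function $u\in C^5[0,\pi]$, put
$$\theta(y)=\int_0^yu(\xi)\,d\xi,\qquad f=e^{i\theta},\qquad E(\la)=\int_0^\pi f(y)e^{-i\la y}\,dy.$$
Replacing $u$ by $u^\flat$ replaces $E(\la)$ by $e^{i(\theta(\pi)-\la\pi)}\overline{E(\bar\la)}$, and so conjugates the zeros of $E$.

\begin{lem}\label{lem:phase}
Let $u,\tilde u\in C^5[0,\pi]$ be real, and let $u$ satisfy $(\mathcal W)$. If $|E|=|\tilde E|$ on $\mathbb R$, then $\tilde u\sim u$.
\end{lem}

\begin{proof}
Reflecting both functions if necessary, we assume that $u'(0)\ne0$.

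\smallskip
\textit{Step 1. Asymptotics.} Put $\gamma_0=1$, $\gamma_{k+1}=u\gamma_k-i\gamma_k'$, and $B(y,\la)=\sum_{k=0}^4\gamma_k(y)\la^{-k-1}$. Then $(iBfe^{-i\la y})'=(1-\gamma_5\la^{-5})fe^{-i\la y}$. After one more integration by parts, we get
\begin{equation}\label{Eas}
E(\la)=iB(\pi,\la)e^{i(\theta(\pi)-\la\pi)}-iB(0,\la)+O\bigl(\la^{-6}(1+e^{\pi\Im\la})\bigr).
\end{equation}
In terms of $\mu=\la-u(y)$,
\begin{equation}\label{B}
B=\mu^{-1}\bigl(1-iu'\mu^{-2}-u''\mu^{-3}+(iu'''-3u'^2)\mu^{-4}+O(\mu^{-5})\bigr).
\end{equation}
In particular, for real $\la$,
\begin{equation}\label{logB}
\log|\la B|=\frac u\la+\frac{u^2}{2\la^2}+\frac{u^3/3-u''}{\la^3}+\frac{u^4/4-3uu''-5u'^2/2}{\la^4}+O(\la^{-5}).
\end{equation}
These four coefficients determine $u(y)$, $u''(y)$ and $u'(y)^2$.

\smallskip
\textit{Step 2. Large zeros.} By \eqref{Eas} and Rouch\'e's theorem, the zeros of $E$ outside a large disc are simple and have the form $\la_j=2j+\theta(\pi)/\pi+O(j^{-1})$, $|j|\ge j_0$. The analogous statement holds for $\tilde E$. The entire functions $E(\la)\overline{E(\bar\la)}$ and $\tilde E(\la)\overline{\tilde E(\bar\la)}$ coincide. Hence the large zeros of $\tilde E$ can be numbered so that $\tilde\la_j\in\{\la_j,\bar\la_j\}$. We claim that $\tilde\la_j=\la_j$ for all large $|j|$, possibly after replacing $\tilde u$ by $\tilde u^\flat$.

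If $u=u^\flat$, then the zeros of $E$ are symmetric with respect to $\mathbb R$. So the large zeros are real, and the claim follows.

Otherwise, $u(0)\ne u(\pi)$ or $u'(0)^2\ne u'(\pi)^2$. The function $\Lambda(\la)=\log(B(0,\la)/B(\pi,\la))$ is holomorphic at infinity and vanishes there. By \eqref{logB}, $\Re\Lambda(x)=\kappa x^{-\nu}(1+o(1))$ for real $x\to\pm\infty$, with some $\kappa\ne0$ and $1\le\nu\le4$. Put $x_j=\Re\la_j$. It follows from \eqref{Eas} that $\pi\Im\la_j=\Re\Lambda(\la_j)+O(j^{-5})$. Since $\Lambda'=O(\la^{-2})$, we obtain
$$(1+O(j^{-2}))\,\pi\Im\la_j=\Re\Lambda(x_j)+O(j^{-5}).$$
The same formula holds for $\tilde\la_j$ and $\tilde\Lambda$, with the same $x_j$. As $|\Im\tilde\la_j|=|\Im\la_j|$, the expansion of $\Re\tilde\Lambda(x)$ begins with $\pm\kappa x^{-\nu}$. The reflection of $\tilde u$ changes this sign, so we may assume that it is $+$. Then $\Im\tilde\la_j$ and $\Im\la_j$ have the same sign for large $|j|$, which proves the claim.

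\smallskip
\textit{Step 3. A rational quotient.} By Hadamard's theorem, $\tilde E/E=e^{a\la}r(\la)$ with a rational function $r$. By \eqref{Eas}, this quotient tends to $1$ along every ray in the lower half-plane. Hence $a=0$ and $r(\infty)=1$. Also, $|r|=1$ on $\mathbb R$. Using \eqref{Eas} as $\la\to\mp i\infty$, we get
$$r(\la)=\frac{\tilde B(y,\la)}{B(y,\la)}+O(\la^{-5}),\qquad y=0,\pi.$$
Here the factor $e^{i(\tilde\theta(\pi)-\theta(\pi))}$ equals $1$ because $r(\infty)=1$. Both $r$ and $\tilde B/B$ are holomorphic at infinity, so this relation holds in a full neighbourhood of infinity.

Now \eqref{logB} gives $\tilde u=u$, $\tilde u''=u''$ and $\tilde u'=\pm u'$ at each endpoint. By \eqref{B},
$$\log r(\la)=-i\,\delta(y)\,(\la-u(y))^{-2}+O(\la^{-4}),\qquad\delta:=\tilde u'-u',\quad y=0,\pi.$$
Thus $\delta(0)=\delta(\pi)$. If this number were non-zero, we would get $u(0)=u(\pi)$ and $u'(0)=u'(\pi)=-\delta(0)/2\ne0$. This is incompatible with each of the three alternatives in $(\mathcal W)$. Therefore $r=1+O(\la^{-4})$.

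\smallskip
\textit{Step 4. The quotient equals one.} Subtracting $u(0)$ from $u$ and $\tilde u$ only shifts $\la$, so we assume that $u(0)=0$. Suppose that $r\not\equiv1$. Since $|r|=1$ on $\mathbb R$, we have $\log r=i\sum_{l\ge k}\rho_l\la^{-l}$ with real $\rho_l$, $\rho_k\ne0$ and $k\ge4$. So $r=1+\sum_{l\ge k}r_l\la^{-l}$, where $r_l=i\rho_l$ for $l\le k+2$.

Let $\mathcal J$ denote integration from $0$ to $y$. Inverting the Laplace transform in the relation $\tilde E=rE$, we obtain
$$\tilde f=f+\sum_{l\ge k}r_l(i\mathcal J)^lf\quad\text{on }[0,\pi].$$
As $y\to0$, we have $f=1+iu'(0)y^2/2+O(y^3)$, and hence
$$\bar f\,\mathcal J^lf=\frac{y^l}{l!}+iu'(0)\Bigl(\frac1{(l+2)!}-\frac1{2\,l!}\Bigr)y^{l+2}+O(y^{l+3}).$$
The equality $|\tilde f|=|f|$ implies $\Re\bigl(\bar f(\tilde f-f)\bigr)=O(y^{2k})$. The coefficient of $y^k$ on the left is $\Re(i^{k+1})\rho_k/k!$, so $k$ is even. Then the coefficient of $y^{k+2}$ equals
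$$i^{k+2}\rho_k\,u'(0)\Bigl(\frac1{(k+2)!}-\frac1{2\,k!}\Bigr)\ne0,$$
which is a contradiction. Thus $r\equiv1$, $\tilde f=f$ and $\tilde u=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
As in the proof of Theorem~\ref{thm:box}, the equality of the spectra implies that, for each $t$, the entire function
$$\Phi(\al):=(F-\tilde F)(-\al^2,t,i\al R)$$
vanishes at $\al=j\al_0$, $j\ge1$. By Lemma~\ref{lem:est}(i), the function $\Phi(\al)\exp(-\pi\al-C\sqrt\al)$ is bounded for $\Re\al>0$ if $C$ is large enough. Hence $\Phi\equiv0$.

Putting $\al=-ip$, we get $F(p^2,t,pR)=\tilde F(p^2,t,pR)$ for all $p$ and $t$. By Lemma~\ref{lem:est}(iii), $|E|=|\tilde E|$ on $\mathbb R$ for $u=RU/2$ and $\tilde u=R\tilde U/2$. Lemma~\ref{lem:phase} completes the proof.
\end{proof}

\begin{remark}
Condition $(\mathcal W)$ is used only in Lemma~\ref{lem:phase}. We do not know whether Theorem~\ref{thm:2D} remains true without it. Theorems~\ref{thm:one}, \ref{thm:germ} and~\ref{thm:box} require no such condition.
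\end{remark}

\end{document}
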